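\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rl}{\mathcal{R}_\lambda}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On a one-generator version of Mahler's Problem A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahler asked whether a transcendental power series with bounded integer coefficients can be algebraic at every algebraic point of the unit disk. Marques and Moreira replaced boundedness with the requirement that the nonzero coefficients have the form $\pm2^a3^b$. Marques then asked whether a single generator is enough, and showed that the usual construction from vanishing polynomials cannot achieve this with real coefficients. We answer his question affirmatively. For every real algebraic $\lambda>1$ there is a transcendental series with arbitrarily slowly growing coefficients $0,\pm\lambda^j$, all of whose derivatives are algebraic at all algebraic points of the disk. More generally, the derivatives can be placed in arbitrary dense sets at any countably many nonzero points that are multiplicatively independent of $\lambda$, and the independence assumption cannot be dropped. We also solve Mahler's problem on exceptional sets with series whose coefficients are all prime.
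\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A power series
\begin{equation}\label{eq:series}
f(z)=\sum_{n=0}^{\infty}c_nz^n
\end{equation}
is called \emph{transcendental} if it satisfies no identity $P(z,f(z))=0$ with a nonzero complex polynomial $P$. Its \emph{exceptional set} consists of the algebraic points in the open disk of convergence at which it takes algebraic values. This set can be very large. St\"ackel \cite{Sta95} showed that any countable set is mapped into any dense set by some transcendental entire function, and all derivatives can be treated simultaneously \cite{HMM10}.

Matters become more delicate when the coefficients have to come from a prescribed discrete set. The standard approach, which appears in Mahler's work on lacunary series \cite{Mah65}, is to enumerate the algebraic points $\alpha_1,\alpha_2,\ldots$ of the unit disk and form
\begin{equation}\label{eq:lacunary}
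f(z)=\sum_{m=1}^{\infty}z^{n_m}P_m(z),\qquad P_m(\alpha_1)=\cdots=P_m(\alpha_m)=0,
\end{equation}
with nonzero integer polynomials $P_m$ and rapidly increasing exponents $n_m$. Every value $f(\alpha_i)$ is then a finite sum. In 1976 Mahler \cite{Mah76} posed three problems on the values of transcendental functions, now known as Problems A, B, and C. The last two were solved by Marques and Moreira \cite{MM17,MM18}. Problem A asks whether the integer coefficients can be bounded while every algebraic point of the disk is exceptional.

Problem A is open and we do not settle it here. Our purpose is to settle its one-generator version, which was raised by Marques \cite{Mar26}. In that version the polynomials required by \eqref{eq:lacunary} do not exist. We instead steer the infinite sums toward chosen values, using equidistribution, elementary measure theory, and successive approximation.

\subsection{Notation}
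We write $\N=\{1,2,3,\ldots\}$ and $\N_0=\N\cup\{0\}$. The open unit disk is $\D$, and $\mathbb{T}=\R/\Z$. A subset of $\CC$ is \emph{symmetric} if it is closed under complex conjugation. We put $\F_\alpha=\R$ when $\alpha$ is real and $\F_\alpha=\CC$ otherwise. The fractional part of $t$ is $\{t\}\in[0,1)$. A \emph{growth function} is any $\omega\colon\N_0\to(0,\infty)$ that tends to infinity, however slowly.


\section{Statements of the results}

\subsection{Coefficients with a single generator}

Marques and Moreira \cite{MM21} showed that the series requested in Problem A exists if, instead of being bounded, its nonzero coefficients are required to lie in
\[ \{\pm2^a3^b : a,b\in\N_0\}. \]
Commenting on this result, Marques wrote \cite[Section 1]{Mar26}:
\begin{quote}
\emph{This raises a natural question: are two multiplicatively independent generators essential, or can one work with coefficient sizes generated by a single number?}
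\end{quote}
For a real algebraic $\lambda>1$ he constructed such a series whose nonzero coefficients are complex algebraic numbers of modulus $\lambda^j$, $j\in\N_0$ \cite[Theorem 1.1]{Mar26}. Their arguments are unrestricted, and this freedom produces the polynomials in \eqref{eq:lacunary}. He left open the case of the real set
\[ \Rl:=\{0\}\cup\{\pm\lambda^j : j\in\N_0\}, \]
which consists of integers when $\lambda$ is an integer. In fact, he proved that infinitely many rational points of $(0,1)$ are not zeros of any nonzero polynomial with coefficients in $\Rl$, and added \cite[Section 4]{Mar26}:
\begin{quote}
\emph{The proposition does not rule out the possibility that a fundamentally different global construction might succeed with coefficients in $\Rl$.}
\end{quote}
Our main result gives such a construction.

\begin{theorem}\label{thm:main}
Let $\lambda>1$ be a real algebraic number and let $\omega$ be a growth function. There are continuum many series \eqref{eq:series} with radius of convergence $1$ such that
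\[ c_n\in\Rl \quad\text{and}\quad |c_n|\leqslant\omega(n)\quad\text{for all } n\in\N_0, \]
every derivative $f^{(s)}$, $s\in\N_0$, is transcendental, and
\[ f^{(s)}(\alpha)\in\Q(\lambda,\alpha) \]
for every algebraic $\alpha\in\D$ and every $s\in\N_0$.
\end{theorem}

For example, a transcendental series with coefficients $0,\pm1,\pm2,\pm4,\pm8,\ldots$ can map $K\cap\D$ into $K$ for every number field $K\subset\CC$. The following standard observation shows that this is impossible with bounded coefficients.

\begin{proposition}\label{prop:bounded}
Let the coefficients of \eqref{eq:series} be integers with $|c_n|\leqslant M$, where $M\in\N$. If $f(1/q)\in\Q$ for some integer $q\geqslant2M+2$, then $f$ is a rational function.
\end{proposition}

The proof also shows that a positive answer to the original Problem A would give an algebraic irrational number with a missing digit, contrary to Borel's normality conjecture. Combining the two results, we can say exactly how many primes the coefficients need.

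\begin{corollary}
Let $\mathcal{P}$ be a set of primes. The following are equivalent.
\begin{enumerate}
\item There is a transcendental $f\in\Z[[z]]$, convergent in $\D$, whose nonzero coefficients have all their prime factors in $\mathcal{P}$, and such that $f(\alpha)\in\Q(\alpha)$ for every algebraic $\alpha\in\D$.
\item The set $\mathcal{P}$ is non-empty.
\end{enumerate}
\end{corollary}

\subsection{Prescribed values}

Theorem \ref{thm:main} is a special case of an interpolation result of St\"ackel's type, in which neither $\lambda$ nor the points need to be algebraic. For a fixed real $\lambda>1$, call a point $\alpha\in\D$ \emph{resonant} if
\[ \alpha^b=\lambda^{-a}\quad\text{for some } a,b\in\N. \]
There are only countably many such points. A \emph{target system} consists of a non-empty countable symmetric set $\Sigma\subset\D\setminus\{0\}$ and dense sets
\[ T_{\alpha,s}\subseteq\F_\alpha,\qquad \alpha\in\Sigma,\ s\in\N_0, \]
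such that complex conjugation maps $T_{\alpha,s}$ onto $T_{\bar\alpha,s}$. We say that $f$ \emph{meets} the system if $f^{(s)}(\alpha)\in T_{\alpha,s}$ for all $\alpha\in\Sigma$ and $s\in\N_0$.

\begin{theorem}\label{thm:targets}
Fix a real number $\lambda>1$, a growth function $\omega$, and a target system in which $\Sigma$ contains no resonant points. There are continuum many series \eqref{eq:series} with radius of convergence $1$ and the following properties.
\begin{enumerate}
\item For every $n\in\N_0$ we have $c_n\in\Rl$ and $|c_n|\leqslant\omega(n)$.
\item The series $f$ meets the target system.
\item For every resonant $\alpha$ and every $s\in\N_0$ we have $f^{(s)}(\alpha)\in\Z[\lambda,\alpha]$.
\item The series $f$ and all of its derivatives are transcendental.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{thm:main}, let $\Sigma$ be the set of nonzero non-resonant algebraic points of $\D$ and take $T_{\alpha,s}=\Q(\alpha)$, which is dense in $\F_\alpha$. At the origin we have $f^{(s)}(0)=s!\,c_s\in\Z[\lambda]$. We could equally well make the values at the real points of $\Sigma$ rational, and those at its other points Gaussian rational.

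The assumption on resonant points cannot be removed from Theorem \ref{thm:targets}.

\begin{proposition}\label{prop:resonant}
Let $\lambda>1$ and $N\in\N$ satisfy $\lambda^{N-1}>e(2N+3)$. The values $f(\lambda^{-N})$ of all series that converge in $\D$ and have coefficients in $\Rl$ form a set of Lebesgue measure zero. In particular, there is a dense subset of $\R$ that contains none of them.
\end{proposition}

For $\lambda=2$ this applies to the point $1/128$.

\subsection{Exceptional sets and prime coefficients}

Mahler's Problem C asks which sets are exceptional sets of transcendental series with rational coefficients. Such a set must be symmetric and contain $0$. For the unit disk, Marques and Moreira showed that there are no other restrictions, even with integer coefficients \cite{MM18} or with coefficients $0,\pm2^a3^b$ \cite{MM21}. We record an extension of their result, which is much easier than Theorem \ref{thm:targets} and needs neither zero coefficients nor a choice of signs.

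Call a set $\mathcal{A}\subseteq\Z$ \emph{locally dense} if for every $\varepsilon>0$ there are intervals $[b-R,b+R]$, with arbitrarily large $R$, all points of which are within distance $\varepsilon R$ of $\mathcal{A}$. An increasing sequence of positive integers with $a_{k+1}/a_k\to1$ has this property, as one sees by taking $b=2R$. Examples are the primes, the perfect squares, and the numbers $2^a3^b$. The set $\mathcal{R}_2$ is not locally dense.

\begin{theorem}\label{thm:dense}
Fix a locally dense set $\mathcal{A}\subseteq\Z$, a growth function $\omega$, and a target system. There are continuum many transcendental series \eqref{eq:series} with radius of convergence $1$ that meet the system, have all coefficients in $\mathcal{A}$, and satisfy $|c_n|\leqslant\omega(n)$ for all sufficiently large $n$.
\end{theorem}

Letting each $T_{\alpha,0}$ be either the set of algebraic or the set of transcendental elements of $\F_\alpha$, we obtain the following from Theorems \ref{thm:dense} and \ref{thm:targets}.

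\begin{corollary}
Every symmetric set of algebraic points of $\D$ that contains $0$ is the exceptional set of a transcendental series with radius of convergence $1$ whose coefficients are all prime. If $\lambda>1$ is algebraic and the set also contains all resonant points, then the coefficients can instead be taken from $\Rl$.
\end{corollary}

We do not know whether every infinite set of integers can supply the coefficients of a transcendental series that is algebraic at all algebraic points of $\D$.


\section{Proofs of Propositions \ref{prop:bounded} and \ref{prop:resonant} on obstructions}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We have
\[ f\Bigl(\frac1q\Bigr)+\frac{Mq}{q-1}=\sum_{n=0}^{\infty}\frac{c_n+M}{q^n}, \]
and $0\leqslant c_n+M\leqslant q-2$. The right hand side is therefore a base $q$ expansion that omits the digit $q-1$. If its value is rational, then $(c_n)$ is eventually periodic, so $f$ is a rational function.
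\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:resonant}]
Convergence in $\D$ implies that $|c_n|\leqslant\lambda^{n+M}$ for all $n$ and some $M\in\N$. It suffices to consider one fixed $M$. Take an integer $L>M$. Each of the terms $c_n\lambda^{-Nn}$ with $n<L$ is either $0$ or $\pm\lambda^j$ with $-NL<j\leqslant M$, which leaves at most $(2N+2)L$ possible values. Since the order of the terms does not affect their sum, there are at most
\[ \binom{(2N+3)L}{L}\leqslant\bigl(e(2N+3)\bigr)^L \]
possible partial sums. The remaining terms contribute $O(\lambda^{-(N-1)L})$, with a constant independent of $L$. Hence the values $f(\lambda^{-N})$ are covered by intervals whose total length tends to $0$ as $L\to\infty$.
\end{proof}


\section{Proof of Theorem \ref{thm:targets} on coefficients with a single generator}
\label{sec:main}

Two simple reductions will be used in this section and in the next one.

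\begin{remark}\label{rem:reductions}
First, after replacing $\omega(n)$ with $\min\{n+1,\inf_{k\geqslant n}\omega(k)\}$, we can assume that $\omega$ is non-decreasing and $\omega(n)\leqslant n+1$.

Second, if $\mathbb{K}\subset\CC$ is a countable field, then only countably many $f\in\mathbb{K}[[z]]$ fail to be transcendental. Indeed, $P(z,f(z))=0$ is a homogeneous linear system over $\mathbb{K}$ for the coefficients of $P$, so $P$ can be chosen with coefficients in $\mathbb{K}$. There are countably many such polynomials, and each has finitely many roots in $\mathbb{K}[[z]]$. Since $f$ is determined by $f^{(s)}$ and $s$ initial coefficients, only countably many $f\in\mathbb{K}[[z]]$ have a derivative that is not transcendental. Thus transcendence can be ignored whenever we construct continuum many series.
\end{remark}

It is convenient to keep track of finitely many derivatives in a finite-dimensional algebra. For a non-empty finite symmetric set $E\subset\D\setminus\{0\}$ and $S\in\N$ put
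\[ V=V(E,S):=\R[z]\Big/\Bigl(\prod_{\alpha\in E}(z-\alpha)^S\Bigr). \]
An element $x\in V$ has well-defined derivatives $x^{(s)}(\alpha)$ for $\alpha\in E$ and $0\leqslant s<S$. By comparing dimensions, the numbers
\begin{equation}\label{eq:coordinates}
x^{(s)}(\alpha)\in\F_\alpha,\qquad \alpha\in E,\quad \operatorname{Im}\alpha\geqslant0,\quad 0\leqslant s<S,
\end{equation}
are independent coordinates on $V$. If a real power series $g$ converges in $\D$, we write $[g]$ for the element of $V$ with the same derivatives. The map $g\mapsto[g]$ is a ring homomorphism, and it is continuous with respect to locally uniform convergence. An element of $V$ is invertible precisely when it does not vanish on $E$. In particular $[z]$, which we simply write as $z$, is invertible.

We use the submultiplicative norm
\[ \|x\|:=\max_{\alpha\in E}\sum_{s=0}^{S-1}\frac{|x^{(s)}(\alpha)|}{s!}. \]
We always have $\sum_{n\geqslant0}\|z^n\|<\infty$. If all points of $E$ have the same modulus $\rho$, then
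\begin{equation}\label{eq:powers}
\rho^n\leqslant\|z^n\|\leqslant C_{\rho,S}(1+|n|)^S\rho^n\quad\text{for every } n\in\Z.
\end{equation}

The first lemma is the main point of the proof. A single coefficient $\pm\lambda^j$ gives only a crude approximation to a prescribed real number. However, we are also free to decide which monomial $z^n$ is used at which scale. This freedom allows a fixed number of monomials to reduce the error by an arbitrarily large factor.

\begin{lemma}\label{lm:circle}
Suppose that the points of $E$ are non-resonant and have a common modulus $\rho$. For every $K>0$ there is $C>0$ such that the following holds for all sufficiently large $L\in\N$. Every $x\in V$ with $\|x\|\leqslant1$ satisfies
\[ \|x-[W]\|\leqslant e^{-KL} \]
for some polynomial $W$ of degree less than $L$ whose nonzero coefficients have the form $\pm\lambda^j$, with $j\in\Z$ and $e^{-CL}\leqslant\lambda^j\leqslant e^{CL}$.
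\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:circle}]
Let $Y$ be the real vector space of complex arrays $(y_{\alpha,k})$, indexed by $\alpha\in E$ and $0\leqslant k<S$, such that $y_{\bar\alpha,k}=\overline{y_{\alpha,k}}$. Give it the Euclidean norm $|\cdot|$. The map
\[ \Theta_L\colon V\to Y,\qquad \Theta_Lx:=\Bigl(L^{-k}\Bigl(\Bigl(z\frac{d}{dz}\Bigr)^kx\Bigr)(\alpha)\Bigr)_{\alpha,k}, \]
is a linear isomorphism because $0\notin E$. There is a constant $C_0$, independent of $L$, such that
\begin{equation}\label{eq:theta}
|\Theta_Lx|\leqslant C_0\|x\|\quad\text{and}\quad\|x\|\leqslant C_0L^S|\Theta_Lx|.
\end{equation}

Write $\rho=\lambda^{-\tau}$ and $\alpha=\rho e^{2\pi i\theta_\alpha}$ for $\alpha\in E$. Let $G$ be the closed subgroup of $\mathbb{T}\times\mathbb{T}^E$ generated by
\[ \gamma:=\bigl(-\tau,(\theta_\alpha)_{\alpha\in E}\bigr), \]
and denote its elements by $g=(g_0,(g_\alpha)_{\alpha\in E})$. The group $G$ is a finite union of cosets of a subtorus. Let $X$ be $G\times(0,1)$, with the closed null set $\{g_0=0\}$ removed if $\tau$ is irrational. The product $\mu$ of normalized Haar measure and Lebesgue measure is a probability measure on $X$. Define
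\[ \phi\colon X\to Y,\qquad \phi(g,w):=\bigl(\lambda^{\{g_0\}}e^{2\pi ig_\alpha}w^k\bigr)_{\alpha,k}. \]
This map is bounded and smooth; note that $g_0$ is locally constant when $\tau$ is rational. The points $p_n:=(n\gamma,n/L)$, $1\leqslant n<L$, belong to $X$ and satisfy
\begin{equation}\label{eq:monomials}
\phi(p_n)=\Theta_L\bigl(\lambda^{\lceil n\tau\rceil}z^n\bigr).
\end{equation}
By Weyl's criterion $(n\gamma)$ is equidistributed in $G$. Applying this to the ranges $uL\leqslant n<vL$ for fixed $0\leqslant u<v\leqslant1$, we see that the points $p_n$ become equidistributed with respect to $\mu$ as $L\to\infty$.

\smallskip
\emph{Step 1. The ranges of the differentials of $\phi$ together span $Y$.}
Suppose that a linear functional on $Y$ annihilates all of them. Extending it complex-linearly, we obtain numbers $a_{\alpha,k}\in\CC$ such that
\[ \lambda^{\{g_0\}}\sum_{\alpha\in E}\sum_{k=0}^{S-1}a_{\alpha,k}\,e^{2\pi ig_\alpha}w^k \]
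is locally constant on $X$. The characters $g\mapsto e^{2\pi ig_\alpha}$ of $G$ take different values at $\gamma$, so they are linearly independent. Differentiation in $w$ therefore gives $a_{\alpha,k}=0$ for $k\geqslant1$. Differentiation along a vector $\xi$ tangent to $G$ then gives
\[ a_{\alpha,0}\,(\xi_0\log\lambda+2\pi i\xi_\alpha)=0\quad\text{for every }\alpha\in E. \]
If $a_{\alpha,0}\neq0$, then $\xi_0=\xi_\alpha=0$ for every such $\xi$, so $g_0$ and $g_\alpha$ take finitely many values on $G$. This makes both $\tau$ and $\theta_\alpha$ rational, which means that $\alpha$ is resonant. Hence the functional is zero.

\smallskip
\emph{Step 2. There are $r\in\N$ and $\eta,\delta>0$ with the following property. If $A\subseteq X$ is open and $\mu(A)\geqslant1-\eta$, then every $y\in Y$ with $|y|\leqslant\delta$ can be written as}
\begin{equation}\label{eq:difference}
y=\sum_{l=1}^{r}\phi(q_l)-\sum_{l=r+1}^{2r}\phi(q_l),\qquad q_1,\ldots,q_{2r}\in A.
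\end{equation}
We use Steinhaus's argument for difference sets \cite{Ste20}. Take $r=\dim Y$. By Step 1, the map
\[ \Phi\colon X^r\to Y,\qquad \Phi(q_1,\ldots,q_r):=\phi(q_1)+\cdots+\phi(q_r), \]
is a submersion at some point. Near that point it is a projection in suitable smooth coordinates. Thus there are a ball $B\subset Y$ and $\kappa>0$ such that
\[ \mu^r\bigl(\Phi^{-1}(Z)\bigr)\geqslant\kappa\vol(Z)\quad\text{for every Borel set } Z\subseteq B. \]
Put $\eta:=\kappa\vol(B)/(4r)$, and choose $\delta>0$ so that $\vol(B\cap(B+y))>\vol(B)/2$ whenever $|y|\leqslant\delta$.

Given $A$, the set $\Phi(A^r)$ is $\sigma$-compact, so $Z:=B\setminus\Phi(A^r)$ is Borel. Its preimage is disjoint from $A^r$ and hence has measure at most $r\eta$. It follows that $\vol(Z)\leqslant\vol(B)/4$. Consequently, some point of $B\cap(B+y)$ lies outside $Z\cup(Z+y)$. That point belongs to both $\Phi(A^r)$ and $\Phi(A^r)+y$, which proves \eqref{eq:difference}.

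\smallskip
\emph{Step 3. Fix $h\in\N$ and let $L$ be sufficiently large. Suppose that at most $\eta L/4$ of the indices $1\leqslant n<L$ are declared to be used. Then for every $y\in Y$ with $|y|\leqslant\delta$ there are distinct unused indices $n_1,\ldots,n_{2r}$ and a choice of signs such that}
\begin{equation}\label{eq:gain}
\Bigl|y-\sum_{l=1}^{2r}\pm\phi(p_{n_l})\Bigr|\leqslant\delta\lambda^{-h}.
\end{equation}
Divide $Y$ into a grid of cubes of diameter at most $\delta\lambda^{-h}/(2r)$, translated so that the preimages under $\phi$ of their boundaries are $\mu$-null. The non-empty preimages of the open cubes will be called \emph{cells}. There are finitely many cells, they are open and disjoint, each has positive measure, and their union has full measure. By equidistribution, for large $L$ every cell $O$ contains at least $\mu(O)L/2\geqslant4r$ of the points $p_n$.

If $O$ contains fewer than $2r$ points with unused indices, then it contains at least $\mu(O)L/4$ points with used indices. The total measure of such cells is therefore at most $\eta$. Apply Step 2 to the union $A$ of the remaining cells. We can replace the points $q_l$ in \eqref{eq:difference}, one at a time, by points $p_{n_l}$ from the same cells, keeping the indices unused and distinct. This gives \eqref{eq:gain}.

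\smallskip
\emph{Step 4. Iteration.}
The numbers $r$, $\eta$, and $\delta$ do not depend on $h$, so we can choose $h$ with
\begin{equation}\label{eq:choiceh}
\frac{\eta h\log\lambda}{8r}>K.
\end{equation}
Also choose $j_0\in\N$ with $\delta\lambda^{j_0}\geqslant C_0$ and put $I:=\lfloor\eta L/(8r)\rfloor$. Start with $y_0:=\Theta_Lx$ and no used indices. Suppose that $0\leqslant t<I$ and
\[ |y_t|\leqslant\delta\lambda^{j_0-th}, \]
which holds for $t=0$ by \eqref{eq:theta}. Apply Step 3 to $\lambda^{th-j_0}y_t$, declare the resulting indices to be used, and set
\[ y_{t+1}:=y_t-\lambda^{j_0-th}\sum_{l=1}^{2r}\pm\phi(p_{n_l}). \]
Then $|y_{t+1}|\leqslant\delta\lambda^{j_0-(t+1)h}$. At most $2rI\leqslant\eta L/4$ indices are ever used, so all $I$ steps can be performed.

By \eqref{eq:monomials} we have $y_I=\Theta_L(x-[W])$, where $W$ is a sum of monomials
\[ \pm\lambda^{j_0-th+\lceil n\tau\rceil}z^n \]
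with distinct exponents $n<L$. The exponents of $\lambda$ are $O(L)$ in absolute value, uniformly in $x$, which gives the constant $C$. Finally, \eqref{eq:theta} and \eqref{eq:choiceh} yield
\[ \|x-[W]\|\leqslant C_0L^S\delta\lambda^{j_0-Ih}\leqslant e^{-KL} \]
for all sufficiently large $L$.
\end{proof}

Next, we allow different moduli and make the approximation exact. The passage from a covering inclusion to an exact expansion is the classical argument for subseries sums, which goes back to Kakeya \cite{Kak14}.

\begin{lemma}\label{lm:exact}
Suppose that the points of $E$ are non-resonant. For every $R>0$ there is $M>0$ such that every $x\in V$ with $\|x\|\leqslant R$ equals $[g]$ for some power series $g$ with coefficients in $\Rl\cap[-M,M]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:exact}]
Since $g$ can be multiplied by a positive power of $\lambda$, it suffices to treat $R=1$. Let $\rho_1<\cdots<\rho_k$ be the moduli of the points of $E$. Splitting $E$ accordingly gives $V=V_1\times\cdots\times V_k$. A subscript $i$ will refer to the factor $V_i$. Put
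\[ K:=k\log(1/\rho_1)+1 \]
and let $C$ be a constant for which Lemma \ref{lm:circle} holds with this $K$ in every factor.

Choose real numbers $v_i\geqslant C$ and positive integers $u_i\equiv i\pmod k$ so that
\begin{equation}\label{eq:decouple}
v_i+u_i\log(\rho_l/\rho_i)+C+K\leqslant v_l\quad\text{whenever } i\neq l.
\end{equation}
This is done in the order $v_1,u_1,v_2,u_2,\ldots,v_k,u_k$. The inequalities with $i<l$ hold once $v_l$ is large enough. Those with $l<i$ hold once $u_i$ is large enough, because the logarithm is then negative. These parameters do not depend on $L$. For a large integer $L$ consider the box
\[ \mathcal{B}:=\bigl\{x\in V : \|x_i\|_i\leqslant e^{v_iL}\text{ for } i=1,\ldots,k\bigr\}, \]
which contains the unit ball. All terms $o(L)$ below are uniform in $x\in\mathcal{B}$.

Let $\Lambda_i$ be the least integer power of $\lambda$ that is at least $e^{v_iL}\|z^{-u_iL}\|_i$. By \eqref{eq:powers},
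\[ e^{CL}\leqslant\Lambda_i\leqslant\rho_i^{-u_iL}e^{v_iL+o(L)}. \]
Given $x\in\mathcal{B}$, apply Lemma \ref{lm:circle} to $\Lambda_i^{-1}z^{-u_iL}x_i\in V_i$ to obtain a polynomial $W_i$, and define
\[ U_i(z):=\Lambda_iz^{u_iL}W_i(z),\qquad U:=U_1+\cdots+U_k. \]
The polynomial $U_i$ involves only exponents from $[u_iL,u_iL+L)$. The integers in these $k$ intervals form a complete residue system $\mathcal{I}$ modulo $kL$. Since $\Lambda_i\geqslant e^{CL}$, the coefficients of $U$ belong to $\Rl$. They are bounded by a number $M$ that depends on $L$ but not on $x$.

Lemma \ref{lm:circle} and \eqref{eq:powers} give
\[ \|x_i-[U_i]_i\|_i\leqslant\Lambda_i\|z^{u_iL}\|_i\,e^{-KL}\leqslant e^{(v_i-K)L+o(L)}. \]
For $l\neq i$ we use $\|[W_i]_l\|_l=O(e^{CL})$ and \eqref{eq:decouple} to get
\[ \|[U_i]_l\|_l\leqslant\Bigl(\frac{\rho_l}{\rho_i}\Bigr)^{u_iL}e^{(v_i+C)L+o(L)}\leqslant e^{(v_l-K)L+o(L)}. \]
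By the choice of $K$, it follows for every $l$ that
\[ \bigl\|z^{-kL}(x_l-[U]_l)\bigr\|_l\leqslant\rho_1^{-kL}e^{(v_l-K)L+o(L)}=e^{(v_l-1)L+o(L)}. \]
Fix $L$ so large that the right hand side is at most $e^{v_lL}$ for every $l$. If $\mathcal{U}$ denotes the set of polynomials with exponents in $\mathcal{I}$ and coefficients in $\Rl\cap[-M,M]$, we have proved
\begin{equation}\label{eq:cover}
\mathcal{B}\subseteq\bigcup_{U\in\mathcal{U}}\bigl([U]+z^{kL}\mathcal{B}\bigr).
\end{equation}

Starting from any $x\in\mathcal{B}$, repeated use of \eqref{eq:cover} produces $U^{(0)},U^{(1)},\ldots\in\mathcal{U}$ with
\[ x\in\sum_{t=0}^{m-1}z^{tkL}[U^{(t)}]+z^{mkL}\mathcal{B}\quad\text{for every } m\in\N. \]
No two of the polynomials $z^{tkL}U^{(t)}$ share an exponent, because the elements of $\mathcal{I}$ are distinct modulo $kL$. Their sum $g$ therefore has coefficients in $\Rl\cap[-M,M]$. Letting $m\to\infty$ gives $[g]=x$.
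\end{proof}

Resonant points are zeros of binomials with coefficients in $\Rl$. We can remove them by multiplying such factors with widely spaced exponents, as is done for other factors in \cite[Section 2]{Mar26}.

\begin{lemma}\label{lm:both}
Suppose that the points of $E$ are non-resonant, and let $F$ be a finite set of resonant points. There are a polynomial $H$ and an integer $N>\deg H$ with the following properties.
\begin{enumerate}
\item The coefficients of $H$ lie in $\Rl$, we have $H(0)=1$, and $H$ vanishes to order at least $S$ at every point of $F$.
\item For every $R>0$ there is $M>0$ such that every $x\in V(E,S)$ with $\|x\|\leqslant R$ equals $[H(z)g(z^N)]$ for some series $g$ with coefficients in $\Rl\cap[-M,M]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:both}]
List the points of $F$ as $\beta_1,\beta_2,\ldots,\beta_J$, repeating each of them $S$ times. Choose $a_j,b_j\in\N$ with $\beta_j^{b_j}=\lambda^{-a_j}$. Replacing the pairs $(a_j,b_j)$ by suitable multiples, we can arrange that $b_j>b_1+\cdots+b_{j-1}$. Then the monomials in the expansion of
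\[ H(z):=\prod_{j=1}^{J}\bigl(1-\lambda^{a_j}z^{b_j}\bigr) \]
have distinct exponents, so the first property holds. Every zero of $H$ is resonant. Hence $[H]$ is invertible in $V(E,S)$.

Take a prime $N$ that exceeds $\deg H$ and the order of every root of unity of the form $\alpha/\alpha'$ with $\alpha,\alpha'\in E$. The set $E':=\{\alpha^N:\alpha\in E\}$ has as many elements as $E$. It is symmetric and its points are non-resonant. A polynomial $g(z^N)$ has the same order of vanishing at $\alpha\neq0$ as $g$ has at $\alpha^N$. Thus the substitution $g(z)\mapsto g(z^N)$ induces an injective linear map $V(E',S)\to V(E,S)$, which is an isomorphism because the dimensions agree. Its composition with multiplication by $[H]$ is also an isomorphism. The second property now follows from Lemma \ref{lm:exact} applied to $E'$.
\end{proof}

Since $N>\deg H$, every coefficient of $H(z)g(z^N)$ is zero or a product of one coefficient of $H$ and one coefficient of $g$. It therefore belongs to $\Rl$.

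It remains to pass from finitely many conditions to infinitely many. We increase the dimension in stages and, whenever a new coordinate appears, fix its final value in the relevant dense set. Kova\v{c} and Tao used this scheme for series of unit fractions in \cite[Section 8]{KT25}.

Given a target system, choose non-empty finite symmetric sets $E_1\subseteq E_2\subseteq\cdots$ with union $\Sigma$. From now on put $V_m:=V(E_m,m)$ for $m\in\N$ and $V_0:=\{0\}$, and write $[g]_m$ for the image of $g$ in $V_m$. There are natural surjective homomorphisms $V_m\to V_{m-1}$. Call $x\in V_m$ \emph{admissible} if
\[ x^{(s)}(\alpha)\in T_{\alpha,s}\quad\text{for all }\alpha\in E_m\text{ and } 0\leqslant s<m, \]
and regard the element of $V_0$ as admissible. The coordinates \eqref{eq:coordinates} show that
\begin{equation}\label{eq:lifts}
\text{admissible elements of $V_m$ are dense in the fiber over any admissible $x\in V_{m-1}$.}
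\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:targets}]
Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets whose union is the set of all resonant points. Let $H_m$ and $N_m$ be given by Lemma \ref{lm:both} for $E=E_m$, $F=F_m$, and $S=m$.

For a sequence of signs $(\sigma_m)\in\{-1,1\}^{\N}$ we construct integers $0=n_0<n_1<n_2<\cdots$ and series
\begin{equation}\label{eq:stage}
f_m(z)=Q_m(z)+z^{n_m}H_m(z)g_m(z^{N_m}),
\end{equation}
where $Q_m$ consists of the terms of $f_{m-1}$ of degree less than $n_m$. Each $f_m$ will have bounded coefficients from $\Rl$, with the $n$-th of them at most $\omega(n)$ in absolute value. Moreover, $[f_m]_m$ will be admissible and
\begin{equation}\label{eq:compatible}
[f_m]_{m-1}=[f_{m-1}]_{m-1}.
\end{equation}
We start with $f_0:=0$ and $N_0:=1$.

Suppose that $f_{m-1}$ has been constructed. For each $n\in\N$ write
\[ f_{m-1}(z)=P_n(z)+z^nh_n(z),\qquad\deg P_n<n. \]
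The coefficients of $f_{m-1}$ are bounded, so there is $R>0$ such that $\|[h_n]_m\|\leqslant R$ for every $n$. Let $y\in V_m$ with $\|y\|\leqslant R+1$ and let $\sigma\in\{-1,1\}$. Apply Lemma \ref{lm:both} to $z^{-N_m}(y-\sigma[H_m]_m)$, and replace the resulting series $g$ with $\sigma+zg$. This gives a series $g$ with coefficients in $\Rl$ such that
\begin{equation}\label{eq:newtail}
g(0)=\sigma\quad\text{and}\quad[H_m(z)g(z^{N_m})]_m=y.
\end{equation}
The coefficients of $H_m(z)g(z^{N_m})$ are bounded by a number $M_m$ that does not depend on $y$ or $\sigma$. Only now do we choose
\[ n_m\in n_{m-1}+N_{m-1}\N\quad\text{with}\quad\omega(n_m)\geqslant M_m, \]
and we put $Q_m:=P_{n_m}$.

The map $y\mapsto[Q_m]_m+z^{n_m}y$ is a homeomorphism from the fiber over $[h_{n_m}]_{m-1}$ onto the fiber over $[f_{m-1}]_{m-1}$. By \eqref{eq:lifts}, the first fiber contains an element $y$ within distance $1$ of $[h_{n_m}]_m$ whose image is admissible. Let $g_m$ satisfy \eqref{eq:newtail} for this $y$ and $\sigma=\sigma_m$, and define $f_m$ by \eqref{eq:stage}. Since $\omega$ is non-decreasing, all the required properties hold.

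The series $f_m$ converge coefficientwise to a series $f$ with property (1) of the theorem. Because $\omega(n)\leqslant n+1$, the convergence is locally uniform in $\D$. From \eqref{eq:compatible} we obtain $[f]_m=[f_m]_m$ for every $m$. These elements are admissible, so $f$ meets the target system.

Since $\deg H_m<N_m$ and $N_m$ divides $n_{m+1}-n_m$, the polynomial $Q_{m+1}-Q_m$ is divisible by $H_m$. Fix a resonant point $\alpha$ and $s\in\N_0$. For all sufficiently large $m$ the polynomial $H_m$ vanishes at $\alpha$ to order greater than $s$. The sequence $Q_m^{(s)}(\alpha)$ is thus eventually constant, and its limit $f^{(s)}(\alpha)$ belongs to $\Z[\lambda,\alpha]$.

Finally, the coefficient of $z^{n_m}$ in $f$ equals $\sigma_m$, so the radius of convergence is exactly $1$. The index $n_m$ was chosen before $\sigma_m$ was used. If we make identical choices as long as two sequences of signs agree, then different sequences produce different series. We obtain continuum many series with properties (1)--(3). By Remark \ref{rem:reductions}, applied to $\mathbb{K}=\Q(\lambda)$, all but countably many of them also have property (4).
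\end{proof}


\section{Proof of Theorem \ref{thm:dense} on locally dense sets of coefficients}

We keep the spaces $V_m$ and the notion of admissibility from Section \ref{sec:main}; their definitions and property \eqref{eq:lifts} do not involve $\lambda$. In the present setting, rounding to a nearby element of $\mathcal{A}$ takes the place of Lemmas \ref{lm:circle}--\ref{lm:both}.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Put $d_m:=\dim V_m$. Identify each $y\in V_m$ with the unique real polynomial of degree less than $d_m$ that represents it, and let $|y|_\infty$ be the largest absolute value of its coefficients. Choose $C_m\geqslant1$ such that
\[ |z^{-d_m}y|_\infty\leqslant C_m|y|_\infty\quad\text{for all } y\in V_m, \]
and set $\varepsilon_m:=1/(6C_m)$. Take intervals $[b_m-R_m,b_m+R_m]$ as in the definition of local density for $\varepsilon=\varepsilon_m$, with $0<R_1<R_2<\cdots$. Then choose integers $0=n_1<n_2<\cdots$ such that $d_m$ divides $n_{m+1}-n_m$ for every $m$ and
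\begin{equation}\label{eq:slow}
|b_m|+R_m\leqslant\omega(n_m)\quad\text{for } m\geqslant2.
\end{equation}

Give the coefficient of $z^n$ the provisional value $b_m$ when $n_m\leqslant n<n_{m+1}$. We replace these values, from left to right, by final values $c_n\in\mathcal{A}$. Let $f_n$ denote the series obtained after the first $n$ replacements. At the same time we choose admissible elements $x_m\in V_m$, with $x_{m+1}$ lying over $x_m$, so that
\begin{equation}\label{eq:invariant}
x_m=[f_n]_m+z^ny\quad\text{for some } y\in V_m\text{ with }|y|_\infty\leqslant R_m/2
\end{equation}
holds for $n=n_m,n_m+d_m,\ldots,n_{m+1}$. To begin, take an admissible $x_1$ sufficiently close to $[f_0]_1$.

Suppose that \eqref{eq:invariant} holds for some $n<n_{m+1}$, with $y=\sum_{i=0}^{d_m-1}y_iz^i$. For each $i$ pick an arbitrary sign, and then choose $c_{n+i}\in\mathcal{A}$ within distance $\varepsilon_mR_m$ of the point
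\[ b_m+y_i\pm2\varepsilon_mR_m\in[b_m-R_m,b_m+R_m]. \]
The two signs lead to different values of $c_{n+i}$, and in both cases $|c_{n+i}|\leqslant|b_m|+R_m$. We now have $x_m=[f_{n+d_m}]_m+z^{n+d_m}y'$, where
\[ y'=z^{-d_m}\sum_{i=0}^{d_m-1}(b_m+y_i-c_{n+i})z^i,\qquad|y'|_\infty\leqslant3C_m\varepsilon_mR_m=\frac{R_m}{2}. \]
Thus \eqref{eq:invariant} holds with $n+d_m$ in place of $n$.

When $n=n_{m+1}$ is reached, regard the polynomial $y$ from \eqref{eq:invariant} as an element of $V_{m+1}$. Its norm is unchanged, so it is smaller than $R_{m+1}/2$, and $[f_n]_{m+1}+z^ny$ lies over $x_m$. By \eqref{eq:lifts}, an arbitrarily small change of $y$ turns this element into an admissible $x_{m+1}$ that still lies over $x_m$. This gives \eqref{eq:invariant} for $m+1$, and the construction continues.

Let $f$ be the series with the final coefficients. By \eqref{eq:slow} we have $|c_n|\leqslant\omega(n)$ for $n\geqslant n_2$. For $l\geqslant2$, let $y^{(l)}$ be the polynomial from \eqref{eq:invariant} at stage $l$ and index $n=n_l$. The series $f_{n_l}+z^{n_l}y^{(l)}$ agrees with $f$ below degree $n_l$, and its $n$-th coefficient is at most $2(n+1)$ in absolute value for $n\geqslant n_l$. These series therefore converge to $f$ locally uniformly as $l\to\infty$. Their images in $V_m$ equal $x_m$ whenever $l\geqslant m$. Hence $[f]_m=x_m$ for every $m$, and $f$ meets the target system.

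The choices of signs give continuum many different series, and by Remark \ref{rem:reductions} all but countably many are transcendental. Those have infinitely many nonzero integer coefficients, so their radius of convergence is exactly $1$.
\end{proof}


\end{document}
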